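\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\et}{\mathbf{e}_\theta}
\newcommand{\curl}{\nabla\times}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
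\numberwithin{equation}{section}

\begin{document}

\title{Semiclassical states for the curl-curl problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct semiclassical states $\U:\R^3\to\R^3$ of
$$
\eps^2\,\curl(\curl\U)+V(x)\U=g(\U)
$$
for a continuous potential $V$ which need not have any symmetry, well or critical point. They are bounded, compactly supported weak solutions with nonzero curl. For superlinear nonlinearities, such as the Kerr one, they concentrate at any prescribed finite set of points where $V>0$. Under some additional smoothness, their limiting profiles can be prescribed among the cylindrical solutions of the autonomous problem. For symmetric potential wells we also show that the ground states of the associated singular Schr\"odinger equation form a single, exponentially decaying bump at a minimum of $V$ on the axis.
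\end{abstract}

\maketitle

\section{Introduction}

In a medium free of charges and currents, the electromagnetic field obeys the {\em Maxwell equations}
$$
\curl\mathcal H=\partial_t\mathcal D,\qquad \curl\mathcal E=-\partial_t\mathcal B,\qquad \dv\mathcal D=\dv\mathcal B=0.
$$
Suppose that $\mathcal B=\mu\mathcal H$ with a constant permeability $\mu>0$ and that $\mathcal D=\big(\epsilon(x)+\chi(\langle|\mathcal E|^2\rangle)\big)\mathcal E$, where $\epsilon$ is the permittivity and $\langle\cdot\rangle$ is the time average. Then the amplitude of a field $\mathcal E=\U(x)\cos(\omega t)$ satisfies $\mu^{-1}\curl(\curl\U)+V(x)\U=g(\U)$, where $V=-\omega^2\epsilon$ and $g(\U)=\omega^2\chi(\frac12|\U|^2)\U$. We put $\eps^2=\mu^{-1}$ and $V_\eps(x):=V(\eps x)$. A dilation gives the {\em curl-curl problem}
\begin{equation}\label{eq:cc}
\curl(\curl\U)+V_\eps(x)\U=g(\U)\quad\text{in }\R^3.
\end{equation}
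Its solutions for $\eps\to0^+$, i.e.\ for large permeability, are called {\em semiclassical states}. In this paper a {\em weak solution} is a field $\U\in L^2\cap L^\infty(\R^3;\R^3)$ with $\curl\U\in L^2$ which satisfies the equation in the sense of distributions.

The operator in \eqref{eq:cc} vanishes on all gradients, and there are two established ways of dealing with this, see the survey \cite{MedSch}. The first one \cite{BM,Med,MSSz} needs no symmetry, but it uses the monotonicity of $w\mapsto g(w)-V(x)w$. For the Kerr nonlinearity $g(w)=|w|^2w$ this fails wherever $V>0$. The second one \cite{ABDF,BDPR,GMS} requires $V$ to be cylindrically symmetric and uses fields
\begin{equation}\label{eq:ansatz}
\U=u(r,x_3)\,\et,\qquad \et:=\tfrac1r(-x_2,x_1,0),\quad r=\sqrt{x_1^2+x_2^2}.
\end{equation}
If $g(se)=f(s)e$ for $s\in\R$ and $|e|=1$, then \eqref{eq:cc} becomes the case $N=3$, $K=2$ of
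\begin{equation}\label{eq:sing}
-\Delta u+\frac{u}{|y|^2}+V_\eps(x)u=f(u),\qquad x=(y,z)\in\R^K\times\R^{N-K},\quad N>K\ge2.
\end{equation}

Semiclassical states of \eqref{eq:cc} were found in this way by Bieganowski, Konysz and Mederski \cite{BKM}. They assume that $V$ is continuous, invariant under $\cG(K):=\mathcal O(K)\times I_{N-K}$ and
\begin{equation}\label{eq:well}
0<\inf V\le V(0)<\liminf_{|x|\to\infty}V(x),
\end{equation}
and that $f$ satisfies the following conditions, where $\lesssim$ means $\le$ up to a constant factor.
\begin{enumerate}
\item[(F1)] $f\in\cC(\R)$ and $|f(s)|\lesssim1+|s|^{p-1}$ for some $2<p<2^*:=\frac{2N}{N-2}$.
\item[(F2)] $f(s)/s\to0$ as $s\to0$.
\item[(F3)] $F(s)/s^2\to\infty$ as $|s|\to\infty$, where $F(s):=\int_0^sf$.
\item[(F4)] $f(s)/|s|$ is strictly increasing on each of the half-lines $s<0$ and $s>0$.
\end{enumerate}
For small $\eps$ they obtain one solution, with a polynomial decay estimate if $f$ is odd. If in addition $V$ has a finite limit at infinity and is H\"older continuous at $0$, they show that along a sequence $\eps_n\to0$ this solution either escapes to infinity or splits into finitely many bumps at unspecified points of the axis \cite[Theorems 1.1--1.3]{BKM}. We know of no later improvement of these theorems, and of no semiclassical result for \eqref{eq:cc} in a nonsymmetric medium.

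Our aim is to remove both the symmetry and \eqref{eq:well}. Concerning the nonlinearity, we start with a single assumption.
\begin{enumerate}
\item[(G)] $g(w)=\gamma(|w|)w$ for some $\gamma\in\cC([0,\infty))$.
\end{enumerate}
Let $I:=(\inf\gamma,\sup\gamma)$. If $g(se)=f(s)e$ and (F1)--(F4) hold, then $\gamma(s)=f(s)/s$ increases strictly from $0$ to $\infty$, so (G) holds with $I=(0,\infty)$. Critical, supercritical, saturable and defocusing nonlinearities satisfy (G) as well.

Fix points $x^1,\dots,x^\ell\in\R^3$, not necessarily distinct, and any centres $x^j_\eps$ such that
\begin{equation}\label{eq:centres}
\eps x_\eps^j\to x^j,\qquad |x^i_\eps-x^j_\eps|\to\infty\quad(i\ne j)\qquad\text{as }\eps\to0^+.
\end{equation}
Let $\U_j$ be a weak solution of the limiting problem
\begin{equation}\label{eq:lim}
\curl(\curl\U)+k\U=g(\U)
\end{equation}
with $k=V(x^j)$. We say that weak solutions $\U_\eps$ of \eqref{eq:cc}, defined for all small $\eps>0$, {\em concentrate with profiles} $\U_1,\dots,\U_\ell$ if they are bounded in $L^\infty$, $\supp\U_\eps\subset\bigcup_jB(x^j_\eps,L_\eps)$ with $\eps L_\eps\to0$, and $\mathbf E_\eps:=\U_\eps-\sum_j\U_j(\cdot-x^j_\eps)$ satisfies
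$$
\mathbf E_\eps\to0\ \text{ in }L^q\text{ for all }1\le q<\infty,\qquad \curl\mathbf E_\eps\to0\ \text{ in }H^1\cap L^\infty.
$$

\begin{Th}\label{th:1}
Suppose that $V\in\cC(\R^3)$ and (G) holds.
\begin{itemize}
\item[(a)] Let $\eps>0$ be arbitrary and let $O$ be an open set in which $V_\eps$ takes some value from $I$. Then \eqref{eq:cc} has infinitely many weak solutions with compact support in $O$, whose curls are nonzero and pairwise different.
\item[(b)] For every $k\in I$ there is a weak solution $\U^{(k)}$ of \eqref{eq:lim} with $\curl\U^{(k)}\neq0$ such that the following holds. For any points $x^1,\dots,x^\ell$ with $V(x^j)\in I$ and any centres \eqref{eq:centres}, there are weak solutions of \eqref{eq:cc} concentrating with profiles $\U_j=\U^{(V(x^j))}$.
\end{itemize}
\end{Th}

Thus, for the nonlinearities of \cite{BKM}, it is enough that $V$ be positive at the points where concentration is wanted. With slightly more smoothness we can also choose the profiles. By a {\em cylindrical solution} of \eqref{eq:lim} we mean a field $\mathcal R\U(\mathcal R^{-1}\cdot)$, where $\mathcal R\in SO(3)$ and $\U$ is given by \eqref{eq:ansatz} with a nontrivial invariant weak solution $u$ of \eqref{eq:sing} for $V\equiv k$. Under (F1)--(F4) such solutions exist for every $k>0$ \cite[Theorem 4.1]{BKM}.

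\begin{Th}\label{th:2}
Suppose that $g(se)=f(s)e$, (F1)--(F4) hold with $N=3$ and $f\in\cC^2((0,\infty))$. Let $V\in\cC(\R^3)$ be positive and H\"older continuous near $x^1,\dots,x^\ell$, and let $\U_j$ be any cylindrical solution of \eqref{eq:lim} with $k=V(x^j)$. Then, for any centres \eqref{eq:centres}, there are weak solutions of \eqref{eq:cc} concentrating with profiles $\U_1,\dots,\U_\ell$.
\end{Th}

The Kerr nonlinearity is covered. The profiles may have different axes, and they need not be of least energy or nondegenerate. We do not claim that $\U_\eps\in H^1$, and in this generality that would be false.

\begin{Prop}\label{prop:rigid}
Suppose that (G) holds, $V\in\cC^1(\R^3)$, and $V$, $\nabla V$ are bounded. Then every weak solution $\U\in H^1$ of \eqref{eq:cc} satisfies $\int_{\R^3}|\U|^2\,\nabla V(\eps x)\,dx=0$.
\end{Prop}

So a single bump of class $H^1$ can concentrate only at a critical point of $V$. For $V(x)=2+\arctan x_3$ there is no nontrivial weak solution in $H^1$ at all, while in the Kerr case Theorems \ref{th:1} and \ref{th:2} apply at every point.

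Our last result returns to the symmetric $H^1$-setting of \cite{BKM}. We replace \eqref{eq:well} by a weaker condition, in which $y=0$ is allowed in the lower limit.
\begin{enumerate}
\item[(V)] $V\in\cC(\R^N)$ is $\cG(K)$-invariant, $V_0:=\inf V>0$ and
$$V_*:=\inf_zV(0,z)<V^*:=\liminf_{y\to0,\ |z|\to\infty}V(y,z).$$
\end{enumerate}
Ground states and the space $Y$ are defined in Section \ref{sec:setting}.

\begin{Th}\label{th:3}
Suppose that (V) and (F1)--(F4) hold. For small $\eps>0$, \eqref{eq:sing} has a ground state $u_\eps$. It is bounded, decays exponentially, and can be chosen nonnegative if $f$ is odd. Every sequence $\eps_n\to0^+$ has a subsequence along which, for some $z_n\in\R^{N-K}$,
$$
\eps_nz_n\to z_*,\qquad V(0,z_*)=V_*,\qquad u_{\eps_n}(\cdot+(0,z_n))\to u\ \text{ in }Y,
$$
where $u$ is a ground state for $V\equiv V_*$. Moreover $|u_{\eps_n}(x)|\lesssim e^{-\lambda|x-(0,z_n)|}$ uniformly in $n$, for every $0<\lambda<\sqrt{V_0}$.
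\end{Th}

In particular, for the solutions of \cite[Theorems 1.2 and 1.3]{BKM} the escape to infinity never occurs and there is exactly one bump.

The proof of Theorem \ref{th:3} follows the classical scheme of Rabinowitz \cite{Rab} and Wang \cite{Wang}. Theorems \ref{th:1} and \ref{th:2} are not variational. They exploit the lack of monotonicity by means of convex integration. We use Tartar's wave cone \cite{Tartar}, laminates as in M\"uller and \v Sver\'ak \cite{MS}, and subsolutions in the spirit of De Lellis and Sz\'ekelyhidi \cite{DS}. The closest applications known to us concern nonmonotone fluxes in forward-backward diffusion, see Zhang \cite{Zhang} and Kim and Yan \cite{KY}; see also \cite{LY} for divergence-form equations and \cite{MP} for the Born--Infeld system. Discontinuous solutions of \eqref{eq:cc} appear already in \cite[Theorem 1]{BDPR} for radial $V$, but those are gradients and carry no magnetic field.

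Convex integration alone does not give Theorem \ref{th:2}. In the Kerr case the oscillations that we use are available only below a certain amplitude, which a profile may exceed. In the region of large amplitude we therefore solve the equation exactly, by the implicit function theorem. Unique continuation allows us to move the cokernel of the linearized operator to the region of small amplitude, where oscillations absorb it. This is why no condition on $\nabla V$ and no nondegeneracy are needed.

\section{Functional setting}\label{sec:setting}

We write $|\cdot|_q$ for the $L^q$-norm and $B_L:=B(0,L)$. For a vector field $\U$ let
$$
\cL\U:=\big(\U,\curl(\curl\U)\big),
$$
with derivatives in the sense of distributions. Since $\curl\U$ is divergence free, Plancherel's theorem, the Calder\'on--Zygmund inequality and the embedding $W^{1,4}\subset L^\infty$ give
\begin{equation}\label{eq:CZ}
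\|\curl\U\|_{H^1}+|\curl\U|_\infty\lesssim|\cL\U|_2+|\cL\U|_4 .
\end{equation}

Let $\Lambda:=\{(a,b)\in\R^3\times\R^3: a\cdot b=0\}$. The barycentre of a probability measure $\nu$ on $\R^6$ is denoted by $\bar\nu$. {\em Laminates} form the smallest class of measures which contains the Dirac masses and contains $\nu=t\nu'+(1-t)\nu''$, $0<t<1$, whenever it contains $\nu'$, $\nu''$ and $\bar\nu'-\bar\nu''\in\Lambda$. To a construction of $\nu$ we attach a compact set $S_\nu$ by the rules $S_{\delta_\xi}=\{\xi\}$ and $S_\nu=S_{\nu'}\cup S_{\nu''}\cup[\bar\nu',\bar\nu'']$. A translate of a laminate is a laminate. So is the measure obtained from a laminate by replacing each atom $\delta_\xi$ with a laminate of barycentre $\xi$.

\begin{Lem}\label{lem:wave}
Let $\nu=\sum_i\lambda_i\delta_{\xi_i}$ be a laminate, $\Omega\subset\R^3$ a bounded open set and $\tau\in(0,1)$. There are $\Psi\in\cC_0^\infty(\Omega;\R^3)$ and disjoint open sets $\Omega_i\subset\Omega$ with $|\Omega_i|=(1-\tau)\lambda_i|\Omega|$ such that
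$$
|\curl\Psi|_\infty<\tau,\qquad\dist(\bar\nu+\cL\Psi,S_\nu)<\tau\ \text{ in }\Omega,\qquad|\bar\nu+\cL\Psi-\xi_i|<\tau\ \text{ in }\Omega_i.
$$
\end{Lem}

\begin{proof}
The sets $\Omega_i$ can be shrunk, so a lower bound on their measure suffices. For a Dirac mass take $\Psi=0$. Let $\nu=t\nu'+(1-t)\nu''$ and write $\bar\nu'-\bar\nu''=(se,b)$, where $|e|=1$ and $b\perp e$. Mollifying a periodic step function of mean zero and integrating twice, we get a smooth $1$-periodic $\theta$ with $-t\le\theta''\le1-t$, such that $\theta''=1-t$ and $\theta''=-t$ on intervals of lengths as close as we wish to $t$ and $1-t$, respectively. Let $\chi\in\cC_0^\infty(\Omega;[0,1])$ equal $1$ on an open set of almost full measure, and put
$$
\Psi_j:=\nabla\big(sj^{-1}\chi\,\theta'(je\cdot x)\big)-j^{-2}\chi\,\theta(je\cdot x)\,b.
$$
Since $e\times(e\times b)=-b$, we have, uniformly as $j\to\infty$,
$$
\curl\Psi_j=O(1/j),\qquad\cL\Psi_j=\chi\,\theta''(je\cdot x)(\bar\nu'-\bar\nu'')+O(1/j).
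$$
For large $j$ this proves the claim for $t\delta_{\bar\nu'}+(1-t)\delta_{\bar\nu''}$, with $\tau/2$ in place of $\tau$ and some sets $\Omega'$, $\Omega''$. Arguing by induction, we add to $\Psi_j$ the fields corresponding to $(\nu',\Omega',\tau/2)$ and $(\nu'',\Omega'',\tau/2)$.
\end{proof}

We turn to \eqref{eq:sing}, assuming (F1)--(F4) and that $V$ is continuous, invariant and $\inf V>0$. For a potential $Q$ put
$$\|u\|_Q^2:=\int_{\R^N}|\nabla u|^2+\frac{u^2}{|y|^2}+Qu^2\,dx.$$
Let $Y$ and $X_\eps$ be the spaces of $u\in H^1(\R^N)$ with finite norm $\|u\|_1$ and $\|u\|_{V_\eps}$, respectively. Weak solutions of \eqref{eq:sing} are the critical points of $\cJ_\eps(u):=\frac12\|u\|^2_{V_\eps}-\int F(u)\,dx$ on $X_\eps$. By \cite{Palais} it suffices to find critical points in the subspace $X_\eps^{\cG}$ of $\cG(K)$-invariant functions. Set
$$
\cN_\eps:=\{u\in X_\eps^{\cG}\setminus\{0\}:\cJ_\eps'(u)u=0\},\qquad c_\eps:=\inf_{\cN_\eps}\cJ_\eps .
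$$
A minimizer is called a {\em ground state}. For $V\equiv k$ we write $\Phi_k$, $\cM_k$, $m_k$ instead. We use the following facts from \cite{SW}, cf.\ \cite[Section 3]{BKM}. For $u\in X^{\cG}_\eps\setminus\{0\}$ there is exactly one $t>0$ with $tu\in\cN_\eps$. It depends continuously on $u$, it maximizes $\cJ_\eps(tu)$, and $t\le1$ if $\cJ'_\eps(u)u\le0$. Ground states are critical points, and $\cN_\eps$ contains a Palais--Smale sequence at the level $c_\eps>0$.

\section{Relaxation of the material law}\label{sec:relax}

In this section we assume (G) and fix $R>0$. For $k\in\R$ let
$$
h_k(w):=g(w)-kw,\qquad\phi_k(t):=(\gamma(|t|)-k)t,\qquad\Gamma_k:=\{(w,h_k(w)):|w|\le R\}.
$$
If $Q\in\cC(\R^3)$, $\U$ has compact support and $\cL\U(x)\in\Gamma_{Q(x)}$ a.e., then by \eqref{eq:CZ} $\U$ is a weak solution of
\begin{equation}\label{eq:Q}
\curl(\curl\U)+Q(x)\U=g(\U).
\end{equation}
We introduce a function which measures the cost of reaching $\Gamma_k$ by oscillations.

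A {\em frame} is a triple $(e,w,\beta)\in\R^3\times\R^3\times\R$ with $|e|=1$ and $w\perp e$. Given a frame and $k$, put
$$
\pi(t,c):=(w+te,\;cw+\beta e),\qquad\psi(t):=\big(\gamma(|w+te|)-k\big)t.
$$
The map $\pi:\R^2\to\R^6$ is affine and any two of its values differ by an element of $\Lambda$. Hence every finitely supported probability measure on $\pi(\R^2)$ is a laminate.

We call $t$ a {\em crossing} if $|w+te|<R$ and $\psi-\beta$ takes both signs in every neighbourhood of $t$. Then $\psi(t)=\beta$, so the point $P(t):=(t,\gamma(|w+te|)-k)$ satisfies $\pi(P(t))\in\Gamma_k$. Crossings are found as follows.
\begin{enumerate}
\item[($*$)] Let $t'<t''$, $|w+t'e|\le R$, $|w+t''e|\le R$ and $(\psi(t')-\beta)(\psi(t'')-\beta)<0$. Then for all $\beta'$ close to $\beta$, except countably many, the frame $(e,w,\beta')$ has a crossing in $(t',t'')$.
\end{enumerate}
Indeed, $\psi^{-1}(\beta')$ has empty interior for all but countably many $\beta'$. The closures of $\{\psi>\beta'\}$ and $\{\psi<\beta'\}$ in $[t',t'']$ are then nonempty and cover this interval, so they intersect.

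A {\em $k$-triangle} is a frame with three crossings $t_1,t_2,t_3$ such that the points $P_i:=P(t_i)\in\R^2$ are not collinear. It {\em represents} $\xi\in\R^6$ if
$$
\xi=\pi(t,c),\qquad(t,c)=\sum_{i=1}^3\lambda_iP_i,\quad\lambda_i>0,\quad\sum_{i=1}^3\lambda_i=1,\qquad tc\ne\beta.
$$
The {\em cost} of this representation is $\sum_i\lambda_i|\pi(P_i)-\xi|$. Let $d^0_k(\xi)$ be the infimum of all such costs, with $\inf\emptyset=\infty$, and let
$$
d_k(\xi):=\inf\Big\{\int\big(|\zeta-\xi|+d_k^0(\zeta)\big)\,d\nu(\zeta):\ \nu\text{ is a laminate},\ \bar\nu=\xi\Big\}\le d^0_k(\xi).
$$

\begin{Lem}\label{lem:d}
\begin{itemize}
\item[(a)] $d_k(\bar\nu)\le\int(|\zeta-\bar\nu|+d_k(\zeta))\,d\nu(\zeta)$ for every laminate $\nu$. In particular, if $d_k$ is finite on $\supp\nu$, then it is finite on $S_\nu$.
\item[(b)] If $d_k(\xi)<\infty$, then $\xi\in\operatorname{conv}\Gamma_k$ and $\dist(\xi,\Gamma_k)\le d_k(\xi)\le2\diam\Gamma_k$.
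\item[(c)] The map $(k,\xi)\mapsto d_k(\xi)\in[0,\infty]$ is upper semicontinuous on $\R\times\R^6$.
\item[(d)] If $d_k(\xi)<\infty$ and $\tau>0$, then there is a laminate $\nu$ with $\bar\nu=\xi$, $d_k<\tau$ on $\supp\nu$ and $\int|\zeta-\xi|\,d\nu(\zeta)<d_k(\xi)+\tau$.
\end{itemize}
\end{Lem}

\begin{proof}
Parts (a) and (b) follow from the triangle inequality, the substitution of laminates for atoms, and the fact that $\pi(P_i)\in\Gamma_k$.

(c) It suffices to show that
\begin{equation}\label{eq:usc}
\limsup_{(k',\xi')\to(k,\xi)}d_{k'}(\xi')\le d^0_k(\xi).
\end{equation}
Indeed, we may then translate an almost optimal laminate for $d_k(\xi)$ by $\xi'-\xi$, use (a), and apply \eqref{eq:usc} at each atom.

Take a representation $\xi=(a,b)=\pi(t,c)$. Then $b-ca=(\beta-tc)e\ne0$. For $\xi'=(a',b')$ close to $\xi$ define
$$
e':=\operatorname{sgn}(\beta-tc)\frac{b'-ca'}{|b'-ca'|},\qquad t':=a'\cdot e',\qquad w':=a'-t'e',\qquad\beta':=b'\cdot e'.
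$$
Then $\xi'=(w'+t'e',cw'+\beta'e')$, and $(e',t',w',\beta')\to(e,t,w,\beta)$ as $\xi'\to\xi$. Fix a small $\theta>0$. Within distance $\theta$ of each $t_i$ choose two points where $\psi-\beta$ has opposite signs. These signs persist for $k'$ and the frame $(e',w',\beta')$ if $(k',\xi')$ is close to $(k,\xi)$. By ($*$) there is $s\in(0,\theta)$ such that both frames $(e',w',\beta'\pm s)$ have a crossing within distance $\theta$ of each $t_i$. The remaining conditions in the definition of a representation are open. Hence we obtain $k'$-triangles which represent $\xi'\pm(0,se')$ through the point $(t',c)$. Their costs are arbitrarily close to the original one if $\theta$ is small and $(k',\xi')$ is close enough to $(k,\xi)$. Since $(0,e')\in\Lambda$, \eqref{eq:usc} follows.

(d) Take a representation $\xi=\pi(t,c)$. Choose points $P_i'$ close to $P_i$, inside the open triangle $P_1P_2P_3$ and off the curve $\{tc=\beta\}$. The same $k$-triangle represents $\pi(P'_i)$, at a cost which tends to $0$ as $P_i'\to P_i$. Moreover $(t,c)=\sum\lambda_i'P'_i$ with barycentric coordinates $\lambda_i'\to\lambda_i>0$. The laminate $\sum\lambda_i'\delta_{\pi(P'_i)}$ proves (d) with $d_k^0(\xi)$ in place of $d_k(\xi)$. In general we apply this to each atom of an almost optimal laminate for $d_k(\xi)$.
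\end{proof}

\begin{Lem}\label{lem:line}
Let $-R\le\tau_0<\tau_1<\tau_2<\tau_3\le R$, and suppose that the numbers $\phi_k(\tau_i)-\beta$ are nonzero and alternate in sign. Then
$$
d_k(se,\beta e)\le2(\tau_3-s)\qquad\text{for }s\in[\tau_1,\tau_2],\ |e|=1.
$$
In particular, if $k\in I$ and $R$ is large enough, then $d_k(0)<\infty$.
\end{Lem}

\begin{proof}
By ($*$), for all $\beta'\ne0$ close to $\beta$, except countably many, the frame $(e,0,\beta')$ has crossings $t_i\in(\tau_{i-1},\tau_i)$, $i=1,2,3$. The points $P_i$ lie on the hyperbola $\{tc=\beta'\}$, so they are not collinear. Since $t_1<s<t_3$, the open triangle contains a point $(s,c)$ with $sc\neq\beta'$. Thus $(se,\beta'e)$ is represented at the cost
$$
\sum\lambda_i|t_i-s|=2\sum\lambda_i(t_i-s)_+\le2(\tau_3-s).
$$
We use this with $\beta'=\beta\pm\theta$ for suitable $\theta\to0$, and recall that $(0,e)\in\Lambda$.

If $k\in I$, there are $0<a<b$ with $\phi_k(a)\phi_k(b)<0$. For $R\ge b$ we take the points $-b,-a,a,b$ and $s=\beta=0$.
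\end{proof}

Let $Q\in\cC(\R^3)$ and let $\Omega$ be bounded and open. A compactly supported field $\U$ with continuous $\cL\U$ is a {\em $(Q,\Omega)$-subsolution} if
$$
d_{Q(x)}(\cL\U(x))<\infty\ \text{ for }x\in\Omega,\qquad\cL\U(x)\in\Gamma_{Q(x)}\ \text{ for }x\notin\Omega.
$$
Its {\em defect} is $D_Q(\U):=\int_\Omega d_{Q(x)}(\cL\U(x))\,dx$. By Lemma \ref{lem:d}(b),(c) the integrand is bounded and measurable.

\begin{Lem}\label{lem:step}
For every $(Q,\Omega)$-subsolution $\U$ and $\eta>0$ there is $\Psi\in\cC_0^\infty(\Omega;\R^3)$ such that $\U+\Psi$ is a $(Q,\Omega)$-subsolution and
$$
|\curl\Psi|_\infty\le\eta,\qquad|\cL\Psi|_1\le D_Q(\U)+\eta,\qquad D_Q(\U+\Psi)\le\eta.
$$
\end{Lem}

\begin{proof}
Write $\xi(x)=\cL\U(x)$ and $m(x)=d_{Q(x)}(\xi(x))$, and fix $\tau\in(0,1)$. Below $C$ depends only on $\sup_{x\in\Omega}\diam\Gamma_{Q(x)}$. Let $x_0\in\Omega$ be a Lebesgue point of $m$, and let $\nu=\sum\lambda_i\delta_{\xi_i}$ be given by Lemma \ref{lem:d}(d) for $Q(x_0)$, $\xi(x_0)$ and $\tau$. By Lemma \ref{lem:d}(a),(c) and the compactness of $S_\nu$, there is $\tau'\in(0,\tau)$ such that, for $x$ close to $x_0$, the number
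$$
d_{Q(x)}\big(\zeta+\xi(x)-\xi(x_0)\big)
$$
is finite if $\dist(\zeta,S_\nu)<\tau'$, and is less than $\tau$ if $|\zeta-\xi_i|<\tau'$ for some $i$.

Let $B\subset\Omega$ be any sufficiently small ball centred at $x_0$, and let $\Psi_B$ be given by Lemma \ref{lem:wave} for $(\nu,B,\tau')$. Taking $\zeta=\bar\nu+\cL\Psi_B(x)$ we see that $d_Q(\xi+\cL\Psi_B)$ is finite in $B$. The sets $\Omega_i$ fill $B$ up to measure $\tau'|B|$. Hence, by Lemma \ref{lem:d}(b),
$$
\int_Bd_Q(\xi+\cL\Psi_B)\,dx\le C\tau|B|,\qquad
\int_B|\cL\Psi_B|\,dx\le(m(x_0)+C\tau)|B|\le\int_Bm\,dx+(C+1)\tau|B|.
$$
By Vitali's covering theorem, finitely many disjoint balls of this kind cover $\Omega$ up to measure $\tau$. For small $\tau$ the sum of the corresponding fields $\Psi_B$ has the required properties.
\end{proof}

\begin{Th}\label{th:ci}
For every $(Q,\Omega)$-subsolution $\U$ and $\eta>0$ there is a weak solution $\W$ of \eqref{eq:Q} such that $\W=\U$ outside $\Omega$ and
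$$
|\W|_\infty\le R,\qquad|\curl(\W-\U)|_\infty\le\eta,\qquad|\cL(\W-\U)|_1\le D_Q(\U)+\eta.
$$
Moreover, there are $(Q,\Omega)$-subsolutions $\U^n\in\U+\cC_0^\infty(\Omega;\R^3)$ with $D_Q(\U^n)\to0$ and $\cL\U^n\to\cL\W$ in $L^1$.
\end{Th}

\begin{proof}
Put $\U^0=\U$ and $\U^{n+1}=\U^n+\Psi_n$, where $\Psi_n$ is given by Lemma \ref{lem:step} for $\U^n$ and $\eta_n=2^{-n-2}\eta$. Then $|\cL\Psi_n|_1\le\eta_{n-1}+\eta_n$ for $n\ge1$, so
$$\sum_n|\cL\Psi_n|_1\le D_Q(\U)+\eta,\qquad\sum_n|\curl\Psi_n|_\infty\le\eta.$$
Thus $\cL\U^n\to\cL\W$ in $L^1$ for some $\W$. By Lemma \ref{lem:d}(b), $\int\dist(\cL\U^n,\Gamma_{Q(x)})\,dx\le D_Q(\U^n)\to0$. Hence $\cL\W(x)\in\Gamma_{Q(x)}$ a.e.
\end{proof}

\section{The limiting problem}

We now study which solutions of \eqref{eq:lim} survive a perturbation of the potential. Let $\alpha\in[0,1)$, with $\cC^{0,0}:=\cC$. A weak solution $\U$ of \eqref{eq:lim} is {\em $\alpha$-persistent} if there is $R>0$ such that for every $\eta>0$ there are $L,\kappa>0$ with the following property: if $Q\in\cC(\R^3)$ and $\|Q-k\|_{\cC^{0,\alpha}(\overline B_L)}<\kappa$, then \eqref{eq:Q} has a weak solution $\W$ with
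$$
\supp\W\subset\overline B_L,\qquad|\W|_\infty\le R,\qquad|\cL(\W-\U)|_1<\eta.
$$

\begin{Th}\label{th:pers0}
Suppose that (G) holds and $k\in I$. Then \eqref{eq:lim} has a $0$-persistent weak solution $\U^{(k)}$ with $\curl\U^{(k)}\ne0$.
\end{Th}

\begin{proof}
Choose $R$ with $d_k(0)<\infty$. By Lemma \ref{lem:d}(c), every $\Psi\in\cC_0^\infty(B_1;\R^3)$ which is small in $\cC^2$ is a $(k,B_1)$-subsolution. Take one with $\curl\Psi\ne0$ and apply Theorem \ref{th:ci} with $\eta<|\curl\Psi|_\infty$. We get a solution $\U^{(k)}$ with nonzero curl and subsolutions $\U^n\in\cC_0^\infty(B_1;\R^3)$.

Now let $\eta>0$ be arbitrary and fix $n$ with $D_k(\U^n)+|\cL(\U^n-\U^{(k)})|_1<\eta/2$. The compact set $\{k\}\times\cL\U^n(\overline B_1)$ lies in the open set where $d$ is finite. Hence $\U^n$ is a $(Q,B_1)$-subsolution if $Q$ is uniformly close to $k$ on $\overline B_1$. By Lemma \ref{lem:d}(b),(c) and Fatou's lemma, $\limsup D_Q(\U^n)\le D_k(\U^n)$ as $Q\to k$ uniformly on $\overline B_1$. It remains to apply Theorem \ref{th:ci} to $\U^n$ and $Q$.
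\end{proof}

Cylindrical solutions require three lemmas. The first one will also be used in Section \ref{sec:asym}.

\begin{Lem}\label{lem:decay}
Suppose that (F1), (F2) hold. Let $v_n$ be weak solutions of \eqref{eq:sing} with continuous potentials $Q_n\ge V_0>0$ in place of $V_\eps$, and let $(v_n)$ converge in $H^1(\R^N)$. Then $|v_n(x)|\lesssim e^{-\lambda|x|}$ uniformly in $n$, for every $0<\lambda<\sqrt{V_0}$.
\end{Lem}

\begin{proof}
Let $0\le\vp\in\cC_0^\infty(\R^N)$ and $\tau>0$. The function $\vp v_n(v_n^2+\tau^2)^{-1/2}\in H^1$ is dominated by a multiple of $|v_n|$, so it is an admissible test function in spite of the singular potential. Dropping nonnegative terms and letting $\tau\to0$ we get Kato's inequality
$$
-\Delta|v_n|+V_0|v_n|\le|f(v_n)|\lesssim(1+|v_n|^{p-2})|v_n|\quad\text{weakly in }\R^N.
$$
The sequence $|v_n|^{p-2}$ is bounded in $L^q$ with $q=2^*/(p-2)>N/2$. The local boundedness estimate for subsolutions \cite[Theorem 4.1]{HL} gives $\sup_{B(x,1)}|v_n|\lesssim\|v_n\|_{L^2(B(x,2))}$, uniformly in $x$ and $n$. Hence $(v_n)$ is bounded in $L^\infty$ and $v_n(x)\to0$ as $|x|\to\infty$, uniformly in $n$. By (F2), $-\Delta|v_n|+\lambda^2|v_n|\le0$ outside a ball independent of $n$. There $e^{-\lambda|x|}$ is a supersolution, and the weak maximum principle gives the claim.
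\end{proof}

For the rest of this section we assume that $g(se)=f(s)e$, (F1)--(F4) hold with $N=3$, and $k>0$. Define $s_0>0$ by $\gamma(s_0)=k$. Then $\phi_k$ is odd, negative on $(0,s_0)$ and strictly increasing on $[s_0,\infty)$. The next lemma shows that lowering the potential produces states of small cost, up to an amplitude {\em strictly larger} than $s_0$.

\begin{Lem}\label{lem:near}
Let $R>s_0$.
\begin{itemize}
\item[(a)] There is $s_*\in(s_0,R)$ such that for every $\eta>0$ there is $\sigma_0>0$ with
$$
d_{k'}\big(w,h_{k'}(w)+\sigma w\big)<\eta\qquad\text{for }|w|\le s_*,\ 0<\sigma<\sigma_0,\ |k'-k|<\sigma_0.
$$
\item[(b)] There are $r_0,C_0>0$ such that $d_{k'}(\xi)\le C_0|\xi|$ for $|\xi|\le r_0$ and $|k'-k|\le r_0$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Choose $s_*\in(s_0,R)$ with $\phi_k(s_*)<\phi_k(-s_0/2)$. Let $k_n\to k$, $\sigma_n\to0^+$, $w_n\to w$, $|w_n|\le s_*$, and put $\xi_n=(w_n,h_{k_n}(w_n)+\sigma_nw_n)$. We have to show that $d_{k_n}(\xi_n)\to0$.

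{\em Case 1: $|w|\ge s_0$.} Here $\xi_n=(|w_n|e_n,\beta_ne_n)$ with $|e_n|=1$ and
$$\beta_n=\phi_{k_n}(|w_n|)+\sigma_n|w_n|\to\phi_k(|w|)\in[0,\phi_k(s_*)].$$
Let $0<\theta<R-s_*$. For large $n$, the signs of $\phi_{k_n}-\beta_n$ at the points $-R$, $-s_0/2$, $|w_n|$, $|w|+\theta$ are $-,+,-,+$. Lemma \ref{lem:line} gives $\limsup d_{k_n}(\xi_n)\le2\theta$, and $\theta$ is arbitrary.

{\em Case 2: $|w|<s_0$.} Take a frame $(e_n,w_n,0)$ and define $s_n\to s_0$ by $\gamma(s_n)=k_n$. For large $n$, the numbers $0$ and $\pm t_n$, where $t_n=(s_n^2-|w_n|^2)^{1/2}$, are crossings. They form a $k_n$-triangle with vertices $(0,-b_n)$ and $(\pm t_n,0)$, where $b_n=k_n-\gamma(|w_n|)\to k-\gamma(|w|)>0$. We have $\xi_n=\pi(0,\sigma_n-b_n)$. The point $(0,\sigma_n-b_n)$ is interior to the triangle and has weight $1-\sigma_n/b_n$ at the first vertex. For small $t>0$ the triangle represents both points $\pi(\pm t,\sigma_n-b_n)$, whose midpoint is $\xi_n$. Letting $t\to0$ we get $d_{k_n}(\xi_n)\lesssim\sigma_n$.

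(b) Part (a) with $w=0$ applies to every $k'\in(0,\gamma(R))$ in place of $k$ and gives $d_{k'}(0)=0$. By Lemma \ref{lem:d}(b),(c), for small $r_0$ the function $d_{k'}(\xi)$ is bounded on $\{|\xi|\le2r_0,\ |k'-k|\le r_0\}$. Let $\xi=(a,b)$, $|\xi|\le r_0$. We split $\xi$ into $(a,0)$ and $(a,r_0b/|b|)$, and then $(a,0)$ into $0$ and $(r_0a/|a|,0)$, omitting a step if $b=0$ or $a=0$. This gives a laminate with mass at most $(|a|+|b|)/r_0$ outside the origin, and Lemma \ref{lem:d}(a) applies.
\end{proof}

\begin{Lem}\label{lem:ift}
Let $X\subset E$ be Banach spaces of continuous functions or fields on a closed ball or a torus, and let $\cP$ be a Banach space. Let $\cF$ be a $\cC^1$-map from a neighbourhood of the origin in $\cP\times X$ to $E$ with $\cF(0,0)=0$. Suppose that $T:=\partial_2\cF(0,0)$ is Fredholm of index $0$ and $L^2$-symmetric. Let $\vartheta\ge0$ be a function such that $\vartheta E\subset E$ and $\vartheta v\ne0$ for all $v\in\ker T\setminus\{0\}$. Then for small $P\in\cP$ there is $Z_P\in X$ such that $\cF(P,Z_P)$ vanishes outside $\supp\vartheta$, and $Z_P\to0$ as $P\to0$.
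\end{Lem}

\begin{proof}
If $v\in\ker T$ and $\vartheta v=TZ$, then $\int\vartheta|v|^2=\int Z\cdot Tv=0$, so $v=0$. Since the index is $0$, $\vartheta\ker T$ is a complement of the range of $T$. Let $X'$ be a closed complement of $\ker T$. The implicit function theorem applies to the equation $\cF(P,Z)-\vartheta v=0$ with the unknown $(Z,v)\in X'\times\ker T$.
\end{proof}

The condition on $\vartheta$ will follow from unique continuation. In each of the following cases, a solution in a connected open set which vanishes on a nonempty open subset is identically zero.
\begin{enumerate}
\item[(UC1)] $-\Delta v+qv=0$, where $q\in L^\infty$ and $v\in H^2_{\rm loc}$; see e.g.\ \cite{JK}.
\item[(UC2)] $\curl(\curl\Z)=A\Z$, where $\Z,\curl\Z\in L^2_{\rm loc}$ and $A\in\cC^1\cap W^{1,\infty}$ is a real symmetric, uniformly positive definite matrix field. This is the time-harmonic Maxwell system for $(\Z,-i\curl\Z)$ with permittivity $A$ and unit permeability; see \cite{EY,NW} and the statement in \cite[Section 2]{BCT}.
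\end{enumerate}

\begin{Th}\label{th:pers}
Suppose in addition that $f\in\cC^2((0,\infty))$. Then every cylindrical solution of \eqref{eq:lim} is $\alpha$-persistent for every $\alpha\in(0,1)$.
\end{Th}

\begin{proof}
Persistence is invariant under rotations, so let $\U=u\et$. This field belongs to $H^1$, is divergence free and solves $-\Delta\U=\curl(\curl\U)=h_k(\U)$, see \cite[Theorem 2.1]{GMS} and \cite[Corollary 6.2]{BKM}. Lemma \ref{lem:decay} and interior elliptic estimates show that $\U\in\cC^1$ and that $|\U|+|\nabla\U|$ decays exponentially. Moreover $|\cL\U|\lesssim|\U|$, and by continuity $\U=0$ on the axis.

Fix $R>\max\{s_0,|\U|_\infty\}$, take $s_*,r_0,C_0$ from Lemma \ref{lem:near}, and fix $s_0<s_1<s_2<s_*$. Let $\eta>0$.

\smallskip
{\em Step 1. Truncation.} For $\delta\in(0,s_0)$ the set $M:=\{|\U|\ge\delta\}$ is compact, invariant and disjoint from the axis. Take $L$ with $M\subset B_{L-2}$. Let $\chi_L\in\cC_0^\infty(B_{L-1};[0,1])$ equal $1$ on $B_{L-2}$, with $\cC^2$-norm bounded independently of $L$. If $\delta$ is small and then $L$ is large, the field $\W=\U_0:=\chi_L\U$ satisfies
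\begin{equation}\label{eq:open}
\begin{gathered}
|\cL(\W-\U)|_1<\eta,\qquad\int_{\R^3\setminus M}|\cL\W|\,dx<\eta,\qquad\sup_{\R^3\setminus M}|\cL\W|<r_0,\\
|\W|_\infty<R,\qquad\sup_{\{|\U|\le s_2\}}|\W|<s_*.
\end{gathered}
\end{equation}
These inequalities remain true for all $\W$ supported in $B_L$ with $|\cL(\W-\U_0)|_\infty$ small. From now on $\delta$ and $L$ are fixed. Let $\sigma_0$ correspond to $\eta':=\eta/|B_L|$ in Lemma \ref{lem:near}(a), and fix a radial function $0\le\vartheta\in\cC_0^\infty(B_L\setminus\overline B_{L-1})$, $\vartheta\not\equiv0$.

\smallskip
{\em Step 2. Lowering the potential at amplitudes below $s_*$.} Let $\rho:[0,\infty)\to[0,1]$ be smooth, positive on $[0,s_*)$ and zero on $[s_*,\infty)$. Put $h^\sigma(w):=h_k(w)+\sigma\rho(|w|)w$. Take an invariant function $\chi\in\cC_0^\infty(B_{L-2}\cap\{\U\neq0\})$ equal to $1$ near $M$. Let $E$ consist of the invariant functions in $\cC^{0,\alpha}(\overline B_L)$, and $X$ of the invariant functions in $\cC^{2,\alpha}(\overline B_L)$ which vanish on $\partial B_L$. For small $(\sigma,\vp)\in\R\times X$ put
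$$
\cF(\sigma,\vp):=-\Delta\vp+\chi\Big[\frac{\vp}{r^2}-\phi_k(u+\vp)+\phi_k(u)-\sigma\rho(|u+\vp|)(u+\vp)\Big].
$$
Near $\supp\chi$ the function $u+\vp$ stays away from $0$, and composition with a $\cC^2$-function is a $\cC^1$-map on $\cC^{0,\alpha}$. Hence $\cF$ is of class $\cC^1$. The operator $T=-\Delta+\chi(r^{-2}-\phi_k'(u))$ is symmetric and is a compact perturbation of the isomorphism $-\Delta:X\to E$. By (UC1) and Lemma \ref{lem:ift} there are $\vp_\sigma\to0$ in $X$ with $\cF(\sigma,\vp_\sigma)=0$ in $B_{L-1}$.

Put $\U_\sigma:=\U_0+\chi\vp_\sigma\et$. Then $\cL\U_\sigma\to\cL\U_0$ uniformly as $\sigma\to0$. For invariant $\vp$ we have $\curl(\curl(\vp\et))=(-\Delta\vp+r^{-2}\vp)\et$ off the axis, and therefore
\begin{equation}\label{eq:sigma}
\curl(\curl\U_\sigma)=h^\sigma(\U_\sigma)\quad\text{on }M.
\end{equation}
For $w\neq0$ the matrix $Dh^\sigma(w)$ is symmetric. The eigenvalues of $Dh_k(w)$ are $\gamma(|w|)-k$ and $\gamma(|w|)-k+|w|\gamma'(|w|)$, and they are positive for $|w|>s_0$. So we can fix $\sigma\in(0,\sigma_0)$ such that $\U_\sigma$ satisfies \eqref{eq:open} and, on the compact set $\{|\U|\ge s_1\}$, $|\U_\sigma|>s_0$ and $Dh^\sigma(\U_\sigma)$ is positive definite.

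\smallskip
{\em Step 3. The nonsymmetric equation at large amplitudes.} Let $M_2:=\{|\U|\ge s_2\}\subset M$. Take $\chi_1\in\cC_0^\infty(\{|\U|>s_1\};[0,1])$ equal to $1$ on $M_2$. We regard $\overline B_L$ as a subset of the torus $\mathbb T=\R^3/(4L\mathbb Z)^3$. This time let $\cP=\cC^{0,\alpha}(\overline B_L)$, $E=\cC^{0,\alpha}(\mathbb T;\R^3)$ and
$$
X=\Big\{\Z=\mathbf v+\nabla b:\ \mathbf v\in\cC^{2,\alpha}(\mathbb T;\R^3),\ \dv\mathbf v=0,\ b\in\cC^{1,\alpha}(\mathbb T),\ \int_{\mathbb T}b=0\Big\}.
$$
The decomposition is unique, and $X$ is normed by $\|\mathbf v\|_{\cC^{2,\alpha}}+\|b\|_{\cC^{1,\alpha}}$. As in Step 2, the map
$$
\cF(P,\Z):=\curl(\curl\Z)-(1-\chi_1)\Z-\chi_1\big[h^\sigma(\U_\sigma+\Z)-h^\sigma(\U_\sigma)-P(x)(\U_\sigma+\Z)\big]
$$
is of class $\cC^1$ near the origin. Its linearization is the $L^2$-symmetric operator
$$
T\Z=\curl(\curl\Z)-A\Z,\qquad A:=(1-\chi_1)\mathrm{Id}+\chi_1Dh^\sigma(\U_\sigma),
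$$
and $A\in\cC^1(\mathbb T)$ is symmetric and positive definite.

The operator $T_0\Z:=-\Delta\mathbf v+\mathbf v-A\nabla b$ is an isomorphism from $X$ onto $E$. Indeed, $T_0\Z=\mathbf F$ forces $-\dv(A\nabla b)=\dv\mathbf F$. By the Lax--Milgram lemma and Schauder theory \cite[Section 8.11]{GT}, this equation has a unique solution $b\in\cC^{1,\alpha}$ of mean zero. Then $\mathbf v=(1-\Delta)^{-1}(\mathbf F+A\nabla b)\in\cC^{2,\alpha}$ is divergence free. The difference $(T-T_0)\Z=-(\mathrm{Id}+A)\mathbf v$ is compact, so $T$ is Fredholm of index $0$. By (UC2), applied to periodic extensions, and by Lemma \ref{lem:ift}, there are $\Z_P=\mathbf v_P+\nabla b_P\to0$ in $X$ with $\cF(P,\Z_P)=0$ in $B_{L-1}$.

For $Q$ such that $P:=Q-k$ is small in $\cP$ we define, on $\R^3$,
$$
\W_0:=\U_\sigma+\chi_L\mathbf v_P+\nabla(\chi_Lb_P).
$$
This field is supported in $B_L$. The last term is curl free, so $\cL\W_0$ is continuous and $\cL\W_0\to\cL\U_\sigma$ uniformly as $P\to0$. By \eqref{eq:sigma},
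\begin{equation}\label{eq:core}
\curl(\curl\W_0)=h_{Q(x)}(\W_0)+\sigma\rho(|\W_0|)\W_0\quad\text{on }M_2.
\end{equation}

\smallskip
{\em Step 4. $\W_0$ is a subsolution with small defect.} Let $\|P\|_{\cP}<\kappa<\min\{\sigma_0,r_0\}$, where $\kappa$ is so small that $\W_0$ satisfies \eqref{eq:open}. Put
$$\Omega:=\{x\in B_L:|\W_0(x)|<s_*\}.$$
If $x\notin B_L$, then $\cL\W_0(x)=0\in\Gamma_{Q(x)}$. If $x\in B_L\setminus\Omega$, then $x\in M_2$ by \eqref{eq:open}, and $\rho(|\W_0(x)|)=0$. So $\cL\W_0(x)\in\Gamma_{Q(x)}$ by \eqref{eq:core}. Inside $\Omega$ we distinguish three regions.
\begin{itemize}
\item On $\Omega\cap M_2$ we have $0<\sigma\rho(|\W_0|)<\sigma_0$. Hence $d_Q(\cL\W_0)<\eta'$ by \eqref{eq:core} and Lemma \ref{lem:near}(a).
\item On the compact set $S:=\{\delta\le|\U|\le s_2\}$, \eqref{eq:sigma} gives in the same way $d_k(\cL\U_\sigma)<\eta'$. The set $\{(k',\xi):d_{k'}(\xi)<\eta'\}$ is open. After decreasing $\kappa$ we get $d_Q(\cL\W_0)<\eta'$ on $S$.
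\item On $\Omega\setminus M$ we have $d_Q(\cL\W_0)\le C_0|\cL\W_0|$ by \eqref{eq:open} and Lemma \ref{lem:near}(b).
\end{itemize}
Thus $\W_0$ is a $(Q,\Omega)$-subsolution and $D_Q(\W_0)\le(1+C_0)\eta$. Theorem \ref{th:ci} gives a weak solution $\W$ of \eqref{eq:Q}, supported in $\overline B_L$, with $|\W|_\infty\le R$ and $|\cL(\W-\U)|_1<(3+C_0)\eta$. Since $R$ and $C_0$ do not depend on $\eta$, the theorem follows.
\end{proof}

\section{Existence of semiclassical states}

\begin{proof}[Proof of Theorem \ref{th:1}(a)]
Take $x_0\in O$ with $k:=V_\eps(x_0)\in I$, and $R$ with $d_k(0)<\infty$. By Lemma \ref{lem:d}(c) there are a ball $B\Subset O$ and $r_1>0$ such that $d_{V_\eps(x)}(\xi)<\infty$ for $x\in B$ and $|\xi|<r_1$. Fix $\Psi\in\cC_0^\infty(B;\R^3)$ with $|\curl\Psi|_\infty=1$. For large $n$ the field $4^{-n}\Psi$ is a $(V_\eps,B)$-subsolution. Theorem \ref{th:ci} with $\eta=4^{-n}/2$ gives a weak solution $\W_n$ supported in $\overline B$ with
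$$\tfrac12\,4^{-n}\le|\curl\W_n|_\infty\le\tfrac32\,4^{-n}.$$
These ranges are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}(b) and Theorem \ref{th:2}]
In the first case let $\alpha=0$. In the second case let $\alpha\in(0,1)$ be a H\"older exponent of $V$ near all the points $x^j$. By Theorem \ref{th:pers0} or Theorem \ref{th:pers}, each $\U_j$ is $\alpha$-persistent. By \eqref{eq:centres},
$$
Q^j_\eps:=V_\eps(\cdot+x_\eps^j)\to V(x^j)\quad\text{in }\cC^{0,\alpha}(\overline B_L)\text{ for every }L>0.
$$
Let $L_{j,m}$ and $\kappa_{j,m}\le1$ correspond to $\U_j$ and $\eta=1/m$ in the definition of persistence, and put $L^m:=1+\max_jL_{j,m}$. Choose a strictly decreasing sequence $\eps_m\to0$ such that, for $\eps\le\eps_m$, the balls $B(x^j_\eps,L^m)$ are disjoint, $\eps L^m<1/m$, and $\|Q^j_\eps-V(x^j)\|_{\cC^{0,\alpha}(\overline B_{L_{j,m}})}<\kappa_{j,m}$ for all $j$.

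For $\eps\in(\eps_{m+1},\eps_m]$ let $\W^j_\eps$ be the resulting solution of \eqref{eq:Q} with $Q=Q_\eps^j$, and put
$$
L_\eps:=L^m,\qquad\U_\eps:=\sum_{j=1}^\ell\W^j_\eps(\cdot-x^j_\eps).
$$
The summands have disjoint compact supports and $g(0)=0$, so $\U_\eps$ is a weak solution of \eqref{eq:cc}. By construction $\cL\mathbf E_\eps\to0$ in $L^1$. The fields $\W^j_\eps$ are uniformly bounded and $|Q_\eps^j-V(x^j)|\le1$ on their supports. Hence the equations show that $\cL\mathbf E_\eps$ is bounded in $L^\infty$. Therefore $\cL\mathbf E_\eps\to0$ in $L^q$ for all $1\le q<\infty$, and \eqref{eq:CZ} gives $\curl\mathbf E_\eps\to0$ in $H^1\cap L^\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Since $g(\U)-V_\eps\U\in L^2$, we may test the equation with $\big(\U(\cdot+te)-\U(\cdot-te)\big)/(2t)\in H^1$, where $|e|=1$. The curl term vanishes by translation invariance. Letting $t\to0$ we get
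$$\int_{\R^3}V_\eps\,\U\cdot\partial_e\U\,dx=\int_{\R^3}g(\U)\cdot\partial_e\U\,dx.$$
The right-hand side is zero, because it is the integral of $\partial_eG(\U)$, where $G(w):=\int_0^{|w|}\gamma(s)s\,ds$ and $G(\U)\in W^{1,1}$. The left-hand side equals $-\frac\eps2\int(\partial_eV)(\eps x)|\U|^2\,dx$.
\end{proof}

\section{Asymptotic analysis of symmetric ground states}\label{sec:asym}

In this section (V) and (F1)--(F4) hold. Put
$$H(s):=\tfrac12f(s)s-F(s)=\int_0^s\Big(\frac{f(s)}s-\frac{f(t)}t\Big)t\,dt.$$
By (F2) and (F4), $F\ge0$ and $0<H(ts)<H(s)$ for $s\ne0$ and $0<t<1$. On $\cN_\eps$ we have $\cJ_\eps(u)=\int H(u)\,dx$. We need the following form of Lions' lemma.
\begin{enumerate}
\item[(L)] If a bounded sequence of invariant functions $v_n\in H^1(\R^N)$ does not tend to $0$ in $L^p$, then along a subsequence $v_n(\cdot+(0,z_n))\weakto v\ne0$ for some $z_n\in\R^{N-K}$.
\end{enumerate}
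Indeed, by \cite[Lemma I.1]{Lions}, along a subsequence $\int_{B((y_n,z_n),1)}v_n^2\,dx\gtrsim1$ for some $(y_n,z_n)$. The sequence $(y_n)$ is bounded, since otherwise, as $K\ge2$, these balls would have arbitrarily many disjoint images under $\cG(K)$.

\begin{Lem}\label{lem:upper}
$\limsup_{\eps\to0^+}c_\eps\le m_{V_*}$.
\end{Lem}

\begin{proof}
By (V), $V(0,z_0)=V_*$ for some $z_0$. Let $v\in Y\setminus\{0\}$ be invariant and compactly supported. Since $V_\eps(\cdot+(0,z_0/\eps))\to V_*$ uniformly on $\supp v$,
$$
c_\eps\le\max_{t\ge0}\cJ_\eps\big(tv(\cdot-(0,z_0/\eps))\big)\to\max_{t\ge0}\Phi_{V_*}(tv).
$$
The right-hand side is continuous in $v$, and every element of $\cM_{V_*}$ is a limit of such functions $v$.
\end{proof}

\begin{Lem}\label{lem:bdd}
Let $\eps_n>0$ and $u_n\in\cN_{\eps_n}$, with $\cJ_{\eps_n}(u_n)$ bounded. Then $a_n:=\|u_n\|_{V_{\eps_n}}$ is bounded and $|u_n|_p\gtrsim1$.
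\end{Lem}

\begin{proof}
By (F1) and (F2), $a_n^2=\int f(u_n)u_n\,dx\le\frac12a_n^2+C|u_n|_p^p$. Since $|u_n|_p\lesssim a_n$, we get $|u_n|_p\gtrsim1$. Suppose that $a_n\to\infty$ along a subsequence, and put $w_n=u_n/a_n$. If $w_n\to0$ in $L^p$, then $\cJ_{\eps_n}(u_n)\ge\cJ_{\eps_n}(tw_n)\to t^2/2$ for every $t>0$, which is impossible. Otherwise (L), (F3) and Fatou's lemma give $0\le a_n^{-2}\cJ_{\eps_n}(u_n)=\frac12-a_n^{-2}\int F(a_nw_n)\,dx\to-\infty$ along a subsequence, which is again impossible.
\end{proof}

\begin{Lem}\label{lem:comp}
Let $\eps_n\to0^+$ and $u_n\in\cN_{\eps_n}$. Suppose that $\limsup\cJ_{\eps_n}(u_n)\le m_{V_*}$ and $\|\cJ'_{\eps_n}(u_n)\|_{(X^{\cG}_{\eps_n})^*}\to0$. Then along a subsequence there are $z_n$ such that $\eps_nz_n\to z_*$, $V(0,z_*)=V_*$, and $u_n(\cdot+(0,z_n))$ converges in $Y$ to a ground state for $V\equiv V_*$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:bdd} and (L) we may assume that $v_n:=u_n(\cdot+(0,z_n))\weakto u\ne0$ in $Y$ and $v_n\to u$ a.e. Put $Q_n:=V_{\eps_n}(\cdot+(0,z_n))$. Along a subsequence, either $\eps_nz_n\to z_*$, and then we set $k:=V(0,z_*)$, or $|\eps_nz_n|\to\infty$, and then we fix any $k\in(V_*,V^*)$. In both cases $k\ge V_*$ and $\liminf_n\inf_{B_L}Q_n\ge k$ for all $L$.

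Let $\chi\in\cC_0^\infty(\R^N;[0,1])$ be radial and equal to $1$ near $0$. Testing the translated derivative with $\chi v_n$ and using weak lower semicontinuity we get
$$
\int\chi\Big(|\nabla u|^2+\frac{u^2}{|y|^2}+ku^2\Big)dx+\int u\,\nabla u\cdot\nabla\chi\,dx\le\int\chi f(u)u\,dx.
$$
We replace $\chi$ by $\chi(\cdot/L)$ and let $L\to\infty$. This gives $\Phi_k'(u)u\le0$, so $tu\in\cM_k$ for some $t\in(0,1]$. By Fatou's lemma,
$$
m_{V_*}\le\max_{s\ge0}\Phi_{V_*}(su)\le\max_{s\ge0}\Phi_k(su)=\int H(tu)\,dx\le\int H(u)\,dx\le\limsup_n\int H(v_n)\,dx\le m_{V_*}.
$$
The second inequality is strict if $k>V_*$, and the third one is strict if $t<1$. Hence $k=V_*$, which excludes $|\eps_nz_n|\to\infty$, and $u$ minimizes $\Phi_{V_*}$ on $\cM_{V_*}$.

Suppose that $v_n\not\to u$ in $L^p$. Applying (L) to $v_n-u$ we find, along a subsequence, $|z_n'|\to\infty$ with $v_n(\cdot+(0,z_n'))\to u'\ne0$ a.e. Then $\liminf\int H(v_n)\ge\int H(u)+\int H(u')>m_{V_*}$, a contradiction. So $v_n\to u$ in $L^p$, and
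$$\|v_n\|_{Q_n}^2=\int f(v_n)v_n\,dx\to\int f(u)u\,dx=\|u\|_{V_*}^2.$$
Fatou's lemma, applied to $(Q_n-V_0)v_n^2\ge0$, yields $\limsup\|v_n\|_{V_0}\le\|u\|_{V_0}$. Hence $v_n\to u$ in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
For fixed $\eps$, a Palais--Smale sequence in $\cN_\eps$ at the level $c_\eps$ is bounded by Lemma \ref{lem:bdd}. Any of its weak limit points $u$ is a critical point with $\cJ_\eps(u)=\int H(u)\,dx\le c_\eps$. So either $c_\eps$ is attained, or the sequence tends to $0$ in $L^2_{\rm loc}$.

Suppose that $c_{\eps_n}$ is not attained for some $\eps_n\to0^+$. Then we can pick $u_n\in\cN_{\eps_n}$ with
$$
\cJ_{\eps_n}(u_n)\le c_{\eps_n}+\frac1n,\qquad\|\cJ_{\eps_n}'(u_n)\|\le\frac1n,\qquad\int_{B_{n/\eps_n}}u_n^2\,dx\le\frac1n.
$$
By Lemmas \ref{lem:upper} and \ref{lem:comp}, along a subsequence $u_n(\cdot+(0,z_n))$ has a nonzero limit in $L^2$, with $\eps_nz_n$ bounded. This contradicts the last inequality. Hence a ground state $u_\eps$ exists for all small $\eps$. If $f$ is odd, then $|u_\eps|$ is a ground state too.

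The convergence follows from Lemmas \ref{lem:upper} and \ref{lem:comp} applied to $u_{\eps_n}$. The decay estimates follow from Lemma \ref{lem:decay}, applied to the constant sequence $u_\eps$ and to $u_{\eps_n}(\cdot+(0,z_n))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDF} A. Azzollini, V. Benci, T. D'Aprile, D. Fortunato, {\em Existence of static solutions of the semilinear Maxwell equations}, Ric. Mat. 55 (2006).

\bibitem{BCT} J.M. Ball, Y. Capdeboscq, B. Tsering Xiao, {\em On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients}, Math. Models Methods Appl. Sci. 22 (2012); arXiv:1201.2006.

\bibitem{BDPR} T. Bartsch, T. Dohnal, M. Plum, W. Reichel, {\em Ground states of a nonlinear curl-curl problem in cylindrically symmetric media}, NoDEA 23 (2016); arXiv:1411.7153.

\bibitem{BM} T. Bartsch, J. Mederski, {\em Ground and bound state solutions of semilinear time-harmonic Maxwell equations in a bounded domain}, Arch. Ration. Mech. Anal. 215 (2015), 283--306.

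\bibitem{BKM} B. Bieganowski, A. Konysz, J. Mederski, {\em Semiclassical states for the curl-curl problem}, arXiv:2312.03658.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., {\em The Euler equations as a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{EY} M. Eller, M. Yamamoto, {\em A Carleman inequality for the stationary anisotropic Maxwell system}, J. Math. Pures Appl. 86 (2006), 449--462.

\bibitem{GMS} M. Gaczkowski, J. Mederski, J. Schino, {\em Multiple solutions to cylindrically symmetric curl-curl problems and related Schr\"odinger equations with singular potentials}, SIAM J. Math. Anal. 55 (2023); arXiv:2006.03565.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HL} Q. Han, F. Lin, {\em Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, AMS, 2011.

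\bibitem{JK} D. Jerison, C.E. Kenig, {\em Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985), 463--494.

\bibitem{KY} S. Kim, B. Yan, {\em Convex integration and infinitely many weak solutions to the Perona--Malik equation in all dimensions}, SIAM J. Math. Anal. 47 (2015); arXiv:1503.00772.

\bibitem{LY} M. Liao, B. Yan, {\em Divergence-form equations admitting nowhere $C^1$ Lipschitz weak solutions}, arXiv:2602.17012.

\bibitem{Lions} P.-L. Lions, {\em The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{Med} J. Mederski, {\em Ground states of time-harmonic semilinear Maxwell equations in $\R^3$ with vanishing permittivity}, Arch. Ration. Mech. Anal. 218 (2015), 825--861.

\bibitem{MedSch} J. Mederski, J. Schino, {\em Nonlinear curl-curl problems in $\R^3$}, Minimax Theory Appl. 7 (2022); arXiv:2107.07396.

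\bibitem{MSSz} J. Mederski, J. Schino, A. Szulkin, {\em Multiple solutions to a nonlinear curl-curl problem in $\R^3$}, Arch. Ration. Mech. Anal. 236 (2020), 253--288.

\bibitem{MP} S. M\"uller, M. Palombaro, {\em On a differential inclusion related to the Born--Infeld equations}, SIAM J. Math. Anal. 46 (2014); arXiv:1201.4244.

\bibitem{MS} S. M\"uller, V. \v Sver\'ak, {\em Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. 157 (2003), 715--742.

\bibitem{NW} T. Nguyen, J.-N. Wang, {\em Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media}, Proc. Amer. Math. Soc. 140 (2012), 595--605.

\bibitem{Palais} R.S. Palais, {\em The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.

\bibitem{Rab} P.H. Rabinowitz, {\em On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. 43 (1992), 270--291.

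\bibitem{SW} A. Szulkin, T. Weth, {\em The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, 2010, 597--632.

\bibitem{Tartar} L. Tartar, {\em Compensated compactness and applications to partial differential equations}, in: Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{Wang} X. Wang, {\em On concentration of positive bound states of nonlinear Schr\"odinger equations}, Comm. Math. Phys. 153 (1993), 229--244.

\bibitem{Zhang} K. Zhang, {\em Existence of infinitely many solutions for the one-dimensional Perona--Malik model}, Calc. Var. Partial Differential Equations 26 (2006), 171--199.

\end{thebibliography}

\end{document}
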